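\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathcal F}

\title{Lowering the vorticity threshold for steady water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokharu and Wheeler proved that a family of unidirectional water waves issuing from a laminar flow stays away from surface stagnation if its constant adverse vorticity exceeds $1.37184$ in dimensionless units. We lower this threshold to $0.92$. For vorticity at least $2.7$ we obtain the same conclusion for every unidirectional Stokes or solitary wave, whether or not it is connected to a laminar flow, and deduce the sharp upper bound on the Bernoulli constant. In the opposite direction, a unidirectional solitary wave with vorticity at most $1/2$ cannot stagnate on the bed.
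\end{abstract}

\section{Introduction}

We study two-dimensional steady gravity waves on an ideal fluid which lies between a flat bed $y=0$ and a free surface $y=\eta(x)$. The velocity relative to the wave is $(u,v)$, and the vorticity $v_x-u_y=-\gamma$ is constant and \emph{adverse}, meaning that $\gamma>0$. The theorems are stated in units where gravity and the mass flux equal $1$, and $r$ denotes the Bernoulli constant.

All waves below are smooth Stokes or solitary waves, symmetric and monotone from crest to trough; precise definitions are in Section~\ref{s:formulation}. A wave is \emph{unidirectional} if $u>0$ for $0<y\le\eta(x)$. A family of such waves can degenerate through $u$ approaching zero either on the surface or on the bed. Lokharu and Wheeler \cite[Theorem~1]{LW} excluded the first possibility for $\gamma>\gamma_\star\approx1.37184$, by proving that $u\ge\frac12\gamma\eta$ on the surface along families connected to a laminar flow. We know of no later improvement. Our first result gives their inequality in a larger range.

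\begin{theorem}\label{thm:main}
Every wave in a continuous family of unidirectional Stokes or solitary waves, connected to a laminar flow and with $\gamma\ge0.92$, satisfies
\begin{equation}\label{eq:main}
u>\tfrac12\gamma\eta\qquad\text{on } y=\eta(x).
\end{equation}
\end{theorem}

The vorticity and the wavelength may vary along the family. We only use the continuity of $\gamma$ and of the height and speed at the crest.

A transition from surface to bottom stagnation has been observed numerically in \cite{TP,KS}. For orientation, the periodic waves of Ko and Strauss \cite{KS} change type at a vorticity of magnitude about $3$ when the flux is $2$ and gravity is $9.8$. This corresponds to $\gamma\approx0.8$.

Like its predecessor, Theorem~\ref{thm:main} says nothing about waves on isolated branches. For stronger vorticity this restriction can be removed.

\begin{theorem}\label{thm:all}
Every unidirectional Stokes or solitary wave with $\gamma\ge2.7$ satisfies \eqref{eq:main}.
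\end{theorem}

One consequence concerns the range of the Bernoulli constant. Let $R_0=\gamma+\sqrt{2/\gamma}$ be its value for the laminar flow which is at rest on the bed. Lokharu \cite{L} proved that $r<R_0$ for solitary waves and $r<R_0+\gamma$ for Stokes waves without stagnation, and left open whether the extra term can be omitted.

\begin{theorem}\label{thm:r}
A unidirectional wave satisfying \eqref{eq:main} has $r<\max\{R_0,\ \gamma/2+2/\sqrt\gamma\}$. In particular, every unidirectional Stokes or solitary wave with $\gamma\ge2.7$ has $r<R_0$.
\end{theorem}

The bound $R_0$ is sharp, since small Stokes waves bifurcate from laminar flows with $r$ arbitrarily close to $R_0$; see \cite{CS,KL}. The maximum equals $R_0$ once $\gamma\ge1.12$, so the hypothesis $r\le R_0$ in \cite[Theorem~3]{LW} is redundant. Moreover, $\eta\ge1/\sqrt{2r}$ by \eqref{eq:trough} below. Hence for the waves in Theorems~\ref{thm:main} and~\ref{thm:all} both $1/u$ and the slope are bounded on the surface in terms of $\gamma$ alone.

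Finally, we bound the threshold from the other side.

\begin{theorem}\label{thm:weak}
A unidirectional solitary wave with $0<\gamma\le1/2$ has $u>0$ everywhere on the bed.
\end{theorem}

Thus the solitary waves with a single stagnation point on the bed, constructed in \cite[Theorem~2]{LW} for $\gamma>\gamma_\star$, do not exist for $\gamma\le1/2$. The ideal result would identify the exact threshold and apply above it to all unidirectional waves. We do not achieve this: the range $1/2<\gamma<0.92$ remains open, and for $0.92\le\gamma<2.7$ we still assume connectedness.

As in \cite{LW}, we prove Theorem~\ref{thm:main} by finding a value of the crest speed which no wave can have. The main new tool is Lemma~\ref{lem:sweep}, which compares the wave with explicit rational flows in the plane of the complex velocity, by a sweeping argument of Serrin's type. We combine it with the flow force and with a lower bound on $v_y/v$. The proof of the latter adapts the treatment of $u_x/u$ for favourable vorticity by Strauss and Wheeler \cite{SW}, which in turn draws on Amick \cite{A}.

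\section{Problem formulation}\label{s:formulation}

We shall change units in the proofs, so we keep the gravitational constant $g$ and the flux $m$ in the equations. The stream function, defined by $u=\psi_y$ and $v=-\psi_x$, solves
\begin{subequations}\label{eq:stream}
\begin{alignat}{2}
\Delta\psi&=\gamma&\qquad&\text{in } D=\{0<y<\eta(x)\},\\
\tfrac12q^2+gy&=r&&\text{on } y=\eta,\label{eq:bern}\\
\psi&=m&&\text{on } y=\eta,\\
\psi&=0&&\text{on } y=0,
\end{alignat}
\end{subequations}
where $q^2=u^2+v^2$. A \emph{wave} is a solution, smooth up to the boundary and even in $x$, for which $\eta$ is nonconstant and nonincreasing on $(0,\Lambda)$. Either $\Lambda$ is half the period (a Stokes wave), or $\Lambda=\infty$ and the solution converges uniformly, with its derivatives, to a laminar flow (a solitary wave). Waves are assumed unidirectional from now on.

We write $\hat\eta=\eta(0)$, $\hat u=u(0,\hat\eta)$ and $\check\eta=\inf\eta$. For solitary waves, statements about the trough refer to the limit $x\to\infty$. The maximum principle is applied only to bounded functions on subsets of a strip, where it is valid. A dot denotes the derivative $u\partial_x+v\partial_y$, which is tangential on the surface. Differentiating \eqref{eq:bern} gives
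\begin{equation}\label{eq:dbern}
(u^2-v^2)u_x+2uvv_x=-v(g+\gamma u)\qquad\text{on } y=\eta.
\end{equation}

The harmonic function $v$ has the usual nodal properties \cite{CS}:
\begin{equation}\label{eq:nodal}
v<0\ \text{ for } 0<x<\Lambda,\ 0<y\le\eta,\qquad v_x<0\ \text{ at the crest}.
\end{equation}
Indeed, $v=u\eta'\le0$ on the surface, and by \eqref{eq:dbern} a zero of $v$ there would also be a zero of $v_y$, contrary to the Hopf lemma. If $v_x$ vanished at the crest, then differentiating \eqref{eq:dbern} would show that all derivatives of $v$ of order at most two vanish there, contrary to Serrin's corner lemma \cite{Se}. It follows from \eqref{eq:nodal} that
\begin{equation}\label{eq:signs}
u_y\le\gamma\ \text{ on } x=0,\qquad u_y\ge\gamma\ \text{ on } x=\Lambda,\qquad u_x\ge0\ \text{ on } y=0,\ 0<x<\Lambda.
\end{equation}

Starting from $g=m=1$, we may divide lengths by any $H>0$ and velocities by $\gamma H$. The parameters $(\gamma,1,1,r)$ then become
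\begin{equation}\label{eq:scale}
\tilde\gamma=1,\qquad \tilde g=\frac1{\gamma^2H},\qquad \tilde m=\gamma^3\tilde g^2,\qquad \tilde r=\gamma^2r\,\tilde g^2 .
\end{equation}

\section{Preliminaries}\label{s:prelim}

Fix $\gamma$, $g$ and $r$. The laminar flow of depth $d\le r/g$ has surface speed, bottom speed and flux
\[
c(d)=\sqrt{2(r-gd)},\qquad s(d)=c-\gamma d,\qquad M(d)=cd-\tfrac12\gamma d^2 .
\]
The functions $s$ and $M$ are strictly concave, and $s$ is decreasing. The inequality $M(d)\ge m$ is equivalent to $R(d)\le r$, where
\[
R(d)=\frac12\Big(\frac md+\frac{\gamma d}2\Big)^2+gd
\]
is strictly convex. Integrating \eqref{eq:signs} below the trough and the crest recovers the known bounds \cite{KN,KKL}
\begin{equation}\label{eq:trough}
R(\check\eta)\le r\le R(\hat\eta).
\end{equation}
In particular, $M(d)=m$ has a smallest root $d_-\le\check\eta$. We put $s_-=s(d_-)$. Since $M'=s-gd/c$ is nonnegative at $d_-$, we have $s_->0$.

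When $g=m=1$, we split the term $1/(2d^2)$ of $R(d)$ with weights $\theta^2$ and $1-\theta^2$. The arithmetic--geometric mean inequality gives $R\ge\frac12(1+\theta)\gamma+\frac32(1-\theta^2)^{1/3}$. With $\theta=0.4$ and $\theta=0.76$ we find
\begin{equation}\label{eq:rlow}
r\ge0.7\gamma+1.415,\qquad r\ge0.88\gamma+1.125 .
\end{equation}

The flow force
\begin{equation}\label{eq:S}
S=\int_0^\eta\Big(r-gy-\gamma(m-\psi)+\tfrac12(u^2-v^2)\Big)\,dy
\end{equation}
does not depend on $x$. Below a crest or trough of height $h$, an integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Sline}
S=rh-\frac{gh^2}2-\frac{\gamma^2h^3}6+\frac12\int_0^h(u-\gamma y)^2\,dy\ \ge\ \sigma(h),
\end{equation}
where $\sigma(h)$ is obtained by replacing the integral with $(m-\gamma h^2/2)^2/h$. Since $\sigma'=r-R\ge0$ on $[d_-,\check\eta]$, we obtain the classical Benjamin--Lighthill lower bound $S\ge\sigma(d_-)$; compare \cite{KN}.

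The laminar flow of depth $d$ has flow force
\[
\Sigma(d)=c^2d-\gamma cd^2+\tfrac13\gamma^2d^3+\tfrac12gd^2 ,
\]
with $\Sigma'=sM'$ and $\Sigma(d_-)=\sigma(d_-)$. On $(0,d_-]$ the depth is a convex increasing function of $M$, so $s$ is a concave function of $M$. The trapezoidal rule therefore underestimates $\int s\,dM$, and
\begin{equation}\label{eq:Slow}
S\ge\Sigma(d)+\tfrac12\big(s(d)+s_-\big)\big(m-M(d)\big)\qquad\text{for } 0<d\le d_- .
\end{equation}
Finally, by \eqref{eq:signs} the quantity $u-\gamma y$ is nondecreasing down the crest line, along the bed and up the trough line. It ends at the value $s(\check\eta)\le s_-$, so
\begin{equation}\label{eq:wup}
u(0,y)-\gamma y\le s_- .
\end{equation}

\section{Proof of the main results}

The first lemma is due to Kozlov and Lokharu \cite[Proposition~3.3]{KL}; see also \cite{LW}. We include the short proof of the case that we need.

\begin{lemma}\label{lem:crest}
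The minimum of $u-\frac12\gamma y$ over the surface is attained at the crest. Throughout the fluid,
\[
u-\tfrac12\gamma y\ge\min\{0,\ \hat u-\tfrac12\gamma\hat\eta\}\qquad\text{and}\qquad q^2\le2(r-gy).
\]
\end{lemma}

\begin{proof}
The function $f=\frac12q^2+gy-\frac12\gamma\psi$ satisfies $\Delta f=2u_x^2+2(u_y-\gamma/2)^2\ge0$. On the bed $f_y=g+\gamma u/2>0$, so its even reflection is subharmonic. Hence $f$ is at most its constant surface value $r-\gamma m/2$, which gives the bound on $q$. It also follows that $\nabla f$ is a nonnegative multiple of $\nabla\psi=(-v,u)$ on the surface. Thus $\dot u-\frac12\gamma v=f_x\ge0$ there for $0<x<\Lambda$, which is the first claim. The remaining bound is the maximum principle for $u-\frac12\gamma y$.
\end{proof}

\begin{lemma}\label{lem:umin}
Let $\gamma=1$, and let $u_0$ be the minimum of $u$ over the surface. Then
\begin{equation}\label{eq:harnack}
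\frac{v_y}v\ge-\frac1{16(g+u_0)}\qquad\text{for } 0<x<\Lambda,\ 0<y\le\eta .
\end{equation}
Moreover, either $u_0=\hat u$ or $u_0^2\ge g^2-r/8$.
\end{lemma}

\begin{proof}
Put $\mu=v_y/v$ and $k=-v_x$. By \eqref{eq:nodal}, $\mu$ extends smoothly and evenly across $x=0$ near the crest. On the surface define $\beta$ by $\dot v=\beta u-g$, so that $\dot u=-\beta v$ by \eqref{eq:bern}. Since $u_x=-\mu v$ and $u_y=1-k$, these two relations read
\begin{equation}\label{eq:beta}
k=1+\beta-\mu u,\qquad q^2\mu=(1+2\beta)u-g .
\end{equation}
We write \eqref{eq:dbern} as $(u^2-v^2)\mu+(2k-1)u=g$ and differentiate along the surface. As $v$ is harmonic, $k_x=v(\mu_y+\mu^2)$ and $k_y=\mu k-v\mu_x$. Hence $u\dot k=v\big(q^2\mu_y-v\dot\mu+(1+\beta)\mu u\big)$, and the result is
\begin{equation}\label{eq:second}
(u^2-3v^2)\frac{\dot\mu}v+2q^2\mu_y=\beta(1+2\beta)-2\mu(g+u).
\end{equation}

Let $\mu_0$ be the smaller of $0$ and the infimum of $\mu$ over the surface. The harmonic function $v_y-\mu_0v$ is nonpositive on the boundary of $D\cap\{0<x<\Lambda\}$, so $\mu\ge\mu_0$ in this set. Suppose that $\mu_0<0$. At the trough $\dot v\ge0$, so $\beta u\ge g$, and $\mu$ has a positive limit by \eqref{eq:beta}. Thus $\mu_0$ is attained at a surface point with $0\le x<\Lambda$, and $\mu_y\le0$ there. If $x>0$, then $\dot\mu=0$. If $x=0$, then $\dot\mu/v$ has the limit $(u/v_x)\frac{d^2}{dx^2}\mu(x,\eta(x))\le0$. In both cases the left side of \eqref{eq:second} is nonpositive, and so
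\[
2|\mu_0|(g+u)\le-\beta(1+2\beta)\le\tfrac18 .
\]
This proves \eqref{eq:harnack}.

At the trough $u=q>\hat u$. So if $u_0<\hat u$, then $u_0$ is attained at a point with $v\ne0$ and $\dot u=0$, that is, with $\beta=0$. There \eqref{eq:beta} and \eqref{eq:harnack} give $g-u_0\le q^2/(16(g+u_0))$. Since $q^2\le2r$, the last claim follows.
\end{proof}

When $\gamma=1$, the function $F=u-y-iv$ is holomorphic in $z=x+iy$. We compare it with dilations of
\[
\F(\zeta)=\frac{A\zeta^2}{1-\zeta^2},\qquad |\zeta|<1,
\]
where $1<A\le2$. For $\zeta=\xi+iY$ with $Y>0$, put
\[
\rho=|\zeta|^2,\qquad p=A-Y,\qquad n=|1-\zeta^2|^2=(1-\rho)^2+4Y^2 .
\]
The counterpart of $u+iv$ for this flow is $V=\overline{\F}+Y=(Y+p\bar\zeta^2)/(1-\bar\zeta^2)$. We set
\[
U=\re V,\qquad Q=|V|^2,\qquad L=\frac{\re(\F'V^2)}{\im\F}-U .
\]
Thus $L$ is the value of $g$ for which the comparison flow would satisfy \eqref{eq:dbern} at $\zeta$. Using $\F'=2A\zeta/(1-\zeta^2)^2$ and $\im\F=2A\xi Y/n$, we compute
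\begin{equation}\label{eq:model}
\begin{aligned}
nU&=Y+(p-Y)(\rho-2Y^2)-p\rho^2=\big(Y-\tfrac A2\big)n+\tfrac A2(1-\rho^2),\\
nQ&=Y^2+2pY(\rho-2Y^2)+p^2\rho^2,\\
nL&=Ap\rho^2/Y+(A-4p^2Y)\rho+2Y^2(p-Y),\\
n^2\re(\F'V)&=2A\xi\big(nU+2Y^2(p-Y+2p\rho)\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $\gamma=1$ and $\ell_*>0$, and assume that $u>(1-A/2)y$ for $0<y\le\eta$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] For $0\le y\le\min\{\ell_*,\hat\eta\}$ we have $u(0,y)\ge y-A\ell_*y^2/(\ell_*^2+y^2)$.
\item[(ii)] There are $\ell\in(0,\ell_*)$, a point $\zeta=\xi+iY$ of the unit disc with $\xi\ge0$ and $Y>0$, and a surface point at which
\[
y=\ell Y,\qquad u=\ell U,\qquad q^2=\ell^2Q .
\]
If $\xi=0$, this point is the crest. If $\xi>0$ and $Y\le A/2$, then $\ell L<g$.
\end{itemize}
\end{lemma}

\begin{proof}
On the closure of $D_\ell=D\cap\{y<\ell\}$ we have $\re F>-A\ell/2$. The equation $F=\ell\F(\zeta)$, that is $\zeta^2=F/(F+A\ell)$, therefore has a solution with $|\zeta|<1$ and $\im\zeta\ge0$. The function $\im\zeta$ is continuous, and it is harmonic where it is positive. Hence
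\[
\Phi_\ell=y-\ell\im\zeta
\]
is bounded and superharmonic in $D_\ell$. It is positive where $y=\ell$. On the bed and on the trough line $F\ge0$ by \eqref{eq:signs}, so $\Phi_\ell=y$ there.

Suppose first that, for all $\ell<\ell_*$, we have $\Phi_\ell>0$ at every surface point with $y\le\ell$. Then $\Phi_\ell\ge0$ in $D_\ell$. On $x=0$ the function $F$ is real. Where it is negative, $\zeta=i\nu$ with $0<\nu\le y/\ell$, and $F=-A\ell\nu^2/(1+\nu^2)$. Letting $\ell\to\ell_*$ gives (i).

Otherwise there is a least $\ell<\ell_*$ for which $\Phi_\ell\le0$ at some surface point with $y\le\ell$. It exists by compactness, since necessarily $\ell\ge\check\eta$, and the surface values of $\Phi_\ell$ tend to $\check\eta$ as $x\to\Lambda$, uniformly in such $\ell$. By continuity in $\ell$ and the maximum principle, $\Phi_\ell\ge0$ in $D_\ell$, with equality at a surface point where $0\le x<\Lambda$ and $y<\ell$. At this point $y=\ell Y$ and $u+iv=\ell V$. Also $\xi$ has the sign of $-v$, so it vanishes only at the crest.

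Let $\xi>0$. Near the point of contact $\Phi_\ell=\im Z$, where $Z=z-\ell\zeta$ is holomorphic. The Cauchy--Riemann equations give $\dot Z=\nabla\psi\cdot\nabla\Phi_\ell+i\dot\Phi_\ell$. By the Hopf lemma, $\dot Z=-\kappa$ at the point of contact, for some $\kappa>0$. Since $F'=\F'(\zeta)(1-Z')$ and $\dot Z=\ell VZ'$, we get $\ell VF'=\F'(\zeta)(\ell V+\kappa)$. The left side of \eqref{eq:dbern} is $\re\big(F'(u+iv)^2\big)$, and $-v=\ell\im\F$. Thus \eqref{eq:dbern} becomes
\[
g=\ell L+\kappa\,\frac{\re(\F'V)}{\im\F}.
\]
If $Y\le A/2$, then $p\ge Y$, and the last term is positive by \eqref{eq:model}.
\end{proof}

To exclude alternative (ii) we need two elementary inequalities.

\begin{lemma}\label{lem:poly}
Let $|\zeta|<1$, $\xi\ge0$ and $Y>0$.
\begin{itemize}
\item[(a)] If $A=13/12$, $U>1/3$ and $U\ge Y/2$, then $Y<0.4$, $\xi>0$ and $L\ge1.36\,U$.
\item[(b)] If $A=2$ and $U\ge0$, then $(3-2Y)L\ge Q$.
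\end{itemize}
\end{lemma}

\begin{proof}
(a) The derivative $\partial U/\partial\rho$ has the sign of $(1-\rho)^2-4Y^2\rho$, which is negative for $Y\ge0.6$ and $Y^2\le\rho<1$. For such $Y$ we thus have $U\le Y-AY^2/(1+Y^2)$. This bound increases with $Y$, equals $1/3$ at $Y=2/3$, and is less than $Y/2$ for $2/3<Y<1$. Hence $Y<0.6$.

With $T=1-\rho$, the condition $U>1/3$ reads
\[
P:=(34-24Y)T^2-26T+4Y^2(21-24Y)<0 .
\]
It requires $4Y^2(21-24Y)(34-24Y)<169$. The left side is log-concave, and exceeds $178$ at $Y=0.4$ and at $Y=0.6$. Hence $Y<0.4$.

Let $\rho_1=0.06+0.75Y$. For $\rho\le\rho_1$ we have $T\ge0.64$, where $P$ increases with $T$. At $\rho=\rho_1$, writing $t=Y-0.27<0.13$,
\[
P=0.027332+0.36705\,t+48.27\,t^2-109.5\,t^3\ge0.027-0.37|t|+34t^2>0 .
\]
Therefore $\rho>\rho_1>Y^2$, and in particular $\xi>0$.

It remains to show that the following polynomial is positive:
\[
N:=nY(L-1.36\,U)=p(A+1.36Y)\rho^2+Y(2.72Y-0.39-4p^2Y)\rho+4.72Y^3(A-2Y)-1.36Y^2 .
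\]
It increases with $\rho\ge\rho_1$, because $p(A+1.36Y)>1$, $2\rho>1.5Y$ and $4p^2Y\le16A^3/27<0.76$. Substituting $\rho=\rho_1$ and rounding the coefficients down,
\begin{align*}
N&\ge0.0042+0.083Y-1.081Y^2+4.249Y^3-3.945Y^4-3Y^5\\
&=0.0042+0.00116Y+Y(0.4-Y)\big(0.2046-2.191Y+5.145Y^2+3Y^3\big).
\end{align*}
Completing the square shows that the last bracket exceeds $-0.03$. Since $0<Y(0.4-Y)\le0.04$, we conclude that $N>0$.

(b) Put $t=1-Y$ and $X=\xi^2$, so that $p=1+t$. Then \eqref{eq:model} becomes
\begin{align*}
nU&=Yt^2(1+Y^2)-2(1-2t-t^2+t^3)X-pX^2,\\
nQ&=Y^2t^4+2(1-t^2)(2-t^2)X+p^2X^2,\\
nL&=2Y^2t^2(1+2t)+(2-4t+4t^3)X+(2p/Y)X^2 .
\end{align*}
With $\chi=1+t^2(1+t)(1-3t)$, we must prove that
\[
G:=n\big((1+2t)L-Q\big)=Y^2t^2(2+8t+7t^2)-2\chi X+\frac pY(1+4t+t^2)X^2\ge0 .
\]
This is clear if $\chi\le0$, as is the case for $t\ge3/4$. For $1/3\le t\le3/4$ we have $\chi\le1$, while the product of the two outer coefficients is
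\[
t^2(1-t^2)(2+8t+7t^2)(1+4t+t^2)\ge\tfrac8{81}\cdot\tfrac{49}9\cdot\tfrac{22}9>1 .
\]
So again $G\ge0$. For $t\le1/3$ we use $U\ge0$ and the identity
\[
G-(1+2t)nU=Yt^3(4+2t-9t^2)-2t^2(6-t-5t^2)X+\frac pY(2+5t-t^2)X^2 .
\]
Here $4+2t-9t^2\ge11/3$ and $p(2+5t-t^2)\ge2+7t\ge13t$. The product of the outer coefficients is thus at least $47t^4$, which exceeds $t^4(6-t-5t^2)^2$. Hence the quadratic is nonnegative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

A unidirectional laminar flow has $\hat u\ge\gamma\hat\eta$. By continuity, the next proposition shows that $\hat u>\frac12\gamma\hat\eta$ along the whole family. Lemma~\ref{lem:crest} then gives \eqref{eq:main}.

\begin{proposition}
Let $g=m=1$ and $\gamma\ge0.92$. Then no wave has $\hat u=\frac12\gamma\hat\eta$.
\end{proposition}

\begin{proof}
Suppose that there is such a wave. We rescale with $H=\hat\eta$ and drop the tildes, so that
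\[
\gamma=1,\qquad \hat\eta=1,\qquad \hat u=\tfrac12,\qquad r=g+\tfrac18 .
\]
By \eqref{eq:scale} and \eqref{eq:rlow} we have $(g+\frac18)/g^2\ge0.92^2\cdot2.059>1.742$ and $m\ge0.92^3g^2$. Hence
\begin{equation}\label{eq:gm}
g<0.68,\qquad m\ge0.778\,g^2 .
\end{equation}
Lemma~\ref{lem:crest} gives $u\ge y/2$ throughout the fluid.

We first bound $w(y)=u(0,y)-y$ from below. Let $\tau=0$ if $g\le0.38$, and $\tau=\min\{1,\,2g-0.19\}$ otherwise. We claim that
\begin{equation}\label{eq:W}
w(y)\ge W(y):=\begin{cases}-\dfrac{13\,\tau y^2}{18\tau^2+8y^2}&\text{for } 0\le y<\tau,\\[8pt] -y/2&\text{for } \tau\le y\le1.\end{cases}
\end{equation}
Only the case $g>0.38$ needs proof. Then $g^2-r/8\ge(g-0.095)^2$, so $u\ge\tau/2$ on the surface by Lemma~\ref{lem:umin}. Also $0.68\,\tau\ge g$. We apply Lemma~\ref{lem:sweep} with $A=13/12$ and $\ell_*=3\tau/2$. In alternative (ii) we would have $U>1/3$ and $U\ge Y/2$. Lemma~\ref{lem:poly}(a) would then give $\xi>0$, $Y<A/2$ and $\ell L\ge1.36\,u\ge g$, a contradiction. So (i) holds, and \eqref{eq:W} follows.

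Integration gives
\[
m\ge m_0:=\frac12+\int_0^1W\,dy=\frac14+a\tau^2,\qquad \frac12\int_0^1W^2\,dy=\frac1{24}-b\tau^3,
\]
where, since $\arctan\frac23=0.5880026\ldots$,
\[
a=\tfrac14-\tfrac{13}8\big(1-\tfrac32\arctan\tfrac23\big)>0.0582,\qquad
b=\tfrac1{24}-\tfrac{169}{128}\big(\tfrac{35}{26}-\tfrac94\arctan\tfrac23\big)>0.0111 .
\]
By \eqref{eq:wup} and $W\le0$ we have $w^2-W^2\le s_-(w-W)$. Evaluating \eqref{eq:Sline} at the crest, we obtain
\begin{equation}\label{eq:Sup}
S\le\tfrac12g-b\tau^3+\tfrac12s_-(m-m_0).
\end{equation}

Next we compare with the laminar flow of depth $d=0.365$, and write $c,s,M$ for the values at this depth. We have $c^2=0.25+1.27g$, and so $c\le(1+c^2)/2=0.625+0.635g$. With $E=\Sigma(d)-g/2$, this gives
\begin{equation}\label{eq:ME}
\begin{aligned}
M&=0.365\,c-0.0666125\le0.1616+0.2318\,g,\\
E&\ge0.107459+0.0301625\,g-0.133225\,c\ge0.0241-0.0545\,g,
\end{aligned}
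\end{equation}
as well as $cM'(d)=0.25+0.905g-0.365c>0$. Thus $d\le d_-$ provided that $M\le m$. In that case \eqref{eq:Slow} and \eqref{eq:Sup} yield
\begin{equation}\label{eq:key}
E+b\tau^3+\tfrac12s\,(m-M)+\tfrac12s_-(m_0-M)\le0 .
\end{equation}

For $g\le0.63$ we contradict \eqref{eq:key} by showing that $M\le m_0$ and $E+b\tau^3>0$.
\begin{itemize}
\item If $g\le0.38$, then $M<1/4$ and $E>0$ by \eqref{eq:ME}.
\item If $0.38<g\le0.595$, then $g=(\tau+0.19)/2$ with $0.57<\tau\le1$. We find
\[
m_0-M\ge0.0582\,\tau^2-0.1159\,\tau+0.0663>0,
\]
the discriminant being negative. Using $\tau^3\ge3\tau-2$, we also get $E+b\tau^3\ge0.00605\,\tau-0.0033>0$.
\item If $0.595<g\le0.63$, then $\tau=1$. Here $M<0.3077$, $m_0>0.3082$ and $E+b>0.0008$.
\end{itemize}

Finally let $g=0.63+\delta$ with $\delta>0$, so that $\tau=1$. From \eqref{eq:gm} and \eqref{eq:ME},
\[
m-M\ge0.74\,\delta,\qquad m_0-M\ge-0.24\,\delta,\qquad E+b>-0.0545\,\delta .
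\]
In particular \eqref{eq:key} applies. Since $0<s_-\le s$ and $s>0.65$, its left side exceeds $(s/4-0.0545)\delta>0$. This is the final contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

We return to the units $g=m=1$. By Lemma~\ref{lem:crest} it suffices to exclude $\hat u\le\frac12\gamma\hat\eta$. If this held, the same lemma would give $u(0,y)\ge\hat u-\frac12\gamma(\hat\eta-y)$. Integrating over $\hat\eta-2\hat u/\gamma\le y\le\hat\eta$ shows that $\hat u^2\le\gamma$, that is, $\hat\eta\ge r-\gamma/2$.

Let $\ell_*=3.8/\sqrt\gamma<2.32$. By \eqref{eq:rlow} we have $r>3.5$ and $\hat\eta>2.15$, so that
\[
\ell_*<\tfrac23r,\qquad 0.9\,\ell_*<\hat\eta .
\]
We apply Lemma~\ref{lem:sweep} with $A=2$ to the velocity $(u,v)/\gamma$. This is the rescaling \eqref{eq:scale} with $H=1$, for which gravity is $\gamma^{-2}$. On the axis $\xi=0$ the comparison flow has
\[
U=U_0(Y):=\frac{Y(1-Y)^2}{1+Y^2}\le\frac4{27}.
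\]

Suppose that alternative (ii) holds. If $\xi=0$, then $\hat u^2\le(4\gamma\ell_*/27)^2<0.32\gamma$. But then also $\hat\eta<\ell_*$, so $\hat u^2=2(r-\hat\eta)>2r/3>0.58\gamma$, which is impossible. If $\xi>0$, then Lemma~\ref{lem:poly}(b) and $2r>3\ell$ give
\[
\ell L\ge\frac{\ell Q}{3-2Y}=\frac1{\gamma^2}\cdot\frac{2r-2\ell Y}{3\ell-2\ell Y}>\frac1{\gamma^2},
\]
contrary to (ii).

Hence (i) holds, and $u(0,y)\ge\gamma\ell_*U_0(y/\ell_*)$ for $0\le y\le0.9\,\ell_*$. Now $\int_0^1U_0\,dY=(\pi-3)/2$ and $U_0\le(1-Y)^2/2$. The flux below the crest is therefore at least
\[
\gamma\ell_*^2\Big(\frac{\pi-3}2-\frac1{6000}\Big)>14.44\cdot0.0706>1,
\]
a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:r}}

The first step is taken from \cite{LW}. Let $\lambda=\hat u/\hat\eta>\gamma/2$. By Lemma~\ref{lem:crest}, the harmonic function $u-\lambda y$ is nonnegative on the surface. It is nonnegative on the bed and not identically zero, so it is positive in $D$. Integrating below the crest gives $\hat u\hat\eta<2$, and consequently $\hat\eta<2/\sqrt\gamma$.

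Put $d_0=\sqrt{2/\gamma}$. If $\hat\eta\ge d_0$, we use $r<2/\hat\eta^2+\hat\eta$. The right side is convex in $\hat\eta$, and takes the values $R_0$ and $\gamma/2+2/\sqrt\gamma$ at the ends of $[d_0,2/\sqrt\gamma]$. If $\hat\eta<d_0$, then \eqref{eq:trough} and convexity show that $R$ is strictly increasing beyond $\hat\eta$. Hence $r\le R(\hat\eta)<R(d_0)=R_0$.

This proves the first claim. The second follows from Theorem~\ref{thm:all}, since $R_0\ge\gamma/2+2/\sqrt\gamma$ when $\gamma^{3/2}\ge4-2\sqrt2$. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

Suppose that $u$ vanishes somewhere on the bed. By \eqref{eq:signs} we then have $u(0,0)=0$ and $u(0,y)\le\gamma y\le y/2$. As the flux is $1$, it follows that $\hat\eta\ge2$. Also $r>2.1$, for otherwise Lemma~\ref{lem:crest} would bound the flux by
\[
\int_0^{1.7}\frac y2\,dy+\int_{1.7}^{2.1}\sqrt{2(2.1-y)}\,dy<0.97 .
\]
We evaluate \eqref{eq:S} at the crest. Since $\gamma\psi+\frac12\psi_y^2\ge\sqrt{2\gamma\psi}\,\psi_y$ and $\sqrt{2\gamma}\ge2\gamma$,
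\[
S\ge(r-\gamma)\hat\eta-\tfrac12\hat\eta^2+\tfrac43\gamma .
\]

By \cite[Theorem~1.2]{HW}, every solitary wave of elevation with constant vorticity is supercritical, which in our notation means $M'(\check\eta)>0$. Thus $\check\eta=d_-$ and $S=\sigma(d_-)$. The function $R$ decreases on $(0,d_-]$ and on $(0,2/3]$, and $\sigma'=r-R$ vanishes at $d_-$. Therefore
\[
S\le\sigma(\tfrac23)\le\tfrac23r-\tfrac13\gamma+\tfrac{19}{36}.
\]
Combining the two bounds, and using $\gamma\le1/2$ and $\hat\eta>5/3$, we arrive at
\[
r\big(\hat\eta-\tfrac23\big)-\tfrac12\hat\eta^2-\tfrac12\hat\eta+\tfrac{11}{36}\le0 .
\]
The left side is concave in $\hat\eta\in[2,r]$. Its values at the endpoints are $\frac43r-\frac{97}{36}$ and $\frac12r^2-\frac76r+\frac{11}{36}$, and both are positive for $r>2.1$. This contradiction completes the proof. \qed

\end{document}
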